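# INFINITELY DIVISIBLE RANDOM MATRICES AND THE CONTINUUM BETWEEN CLASSICAL AND FREE CONVOLUTION

Claude

*Autonomous unpublished manuscript*

The high temperature convolutions $\oplus_\theta$, $\theta>0$, join the classical convolution to the free one. We show that for an integer $\theta=d$, the convolution $\oplus_d$ describes the ordinary addition of explicit independent Hermitian random matrices, one for each infinitely divisible distribution with a logarithmic moment. This is the scalar case of an exact formula. To an infinitely divisible $p\times p$ random matrix built from rank one terms, and to each $\theta>0$, we attach a $p\times p$ random matrix $X_\theta$. We prove that $-\frac1{p\theta}\log\mathbb E\det(z-X_\theta)^{-\theta}$ is the logarithmic potential of a probability measure $\rho_\theta$. For integer $\theta$, this measure is the limit spectral distribution of the matrices obtained by tensoring the rank one terms with suitable random vectors. For noninteger $\theta$, no choice of vectors has this property.

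**Introduction.** Bercovici and Pata (1999) found a bijection $\Psi$ from the $*$-infinitely divisible distributions to the $\boxplus$-infinitely divisible ones, which matches the limit theorems of the two theories. Benaych-Georges (2005) and Cabanal-Duvillard (2005) gave it a matrix model. To a distribution $\mu$ with Lévy exponent $\psi$, they attach the distribution $\mathbb P_d^\mu$ on $d\times d$ Hermitian matrices with Fourier transform $B\mapsto\exp(d\,\mathbb E\psi(\langle u,Bu\rangle))$, where $u$ is uniform on the unit sphere of $\mathbb C^d$. One has $\mathbb P_1^\mu=\mu$ and $\mathbb P_d^\mu*\mathbb P_d^\nu=\mathbb P_d^{\mu*\nu}$, and the spectral distribution tends to $\Psi(\mu)$ as $d\to\infty$. Benaych-Georges suggested that $d$ should be the parameter of a continuum between $*$ and $\boxplus$.

Several interpolations are known [see Anshelevich (2001) and Benaych-Georges and Lévy (2011)]. A family $(\oplus_\theta)_{\theta>0}$ of associative convolutions was introduced by Mergny and Potters (2022) and by Benaych-Georges, Cuenca and Gorin (2022), and Mergny (2026) proved that it preserves probability measures. It comes from continuing the formulas of matrix addition in Dyson's parameter $\beta$ and letting $\beta\to0$, where there are no longer any matrices to add. To our knowledge, no model by sums of independent Hermitian matrices has been given.

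In this article we obtain one from $\mathbb P_d^\mu$, by replacing $u$ with
$$c_{d,N}=u\otimes w^{\otimes(N-1)},\qquad w\text{ uniform on the unit sphere of }\mathbb C^2 .$$
The construction applies to any infinitely divisible $p\times p$ matrix $M$ built from rank one terms, for example the Anderson model on a finite graph with infinitely divisible potential. Each term $x\,vv^*$ is replaced by terms $x\,vv^*\otimes cc^*$, with independent copies of a random vector $c$. We call the result the *lift* of $M$ by $c$. If $\psi$ is the Lévy exponent of $M$, let $X_\theta$ be the $p\times p$ matrix with Lévy exponent $\theta\int_0^1\psi(sB)(1-s)^{\theta-1}\,\mathrm ds/s$; this requires a logarithmic moment. Our main results concern the identity
$$\mathbb E\det(z-X_\theta)^{-\theta}=\exp\Big(-p\theta\int\log(z-x)\,\mathrm d\rho_\theta(x)\Big),\qquad \Im z>0. \tag{1}$$

- For every real $\theta>0$, it defines a probability measure $\rho_\theta$ (Theorem 3.1). These measures go from the mean spectral distribution of $M$ to its free analogue.
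- For every integer $d\ge1$, the spectral distribution of the lift by $c_{d,N}$ tends almost surely to $\rho_d$ as $N\to\infty$ (Theorem 6.1). For $p=1$, adding independent lifts amounts to convolving their limits by $\oplus_d$.
- If $\theta$ is not an integer, no sequence of vectors produces $\rho_\theta$ for all $M$ (Theorem 7.1).

The case $d=1$ has antecedents in physics, since the vectors $w^{\otimes(N-1)}$ are the coherent states of the lowest Landau level on a sphere. Wegner (1983) computed the density of states of this level in the plane with Gaussian white noise. He observed that each Feynman integral is the inverse of a number of Euler circuits, and our moment computation is built on this cancellation. Brézin, Gross and Itzykson (1984) treated general scalar white noise by supersymmetry [see also Klein and Perez (1985)], and Shahbazyan and Raikh (1996) treated coupled Gaussian layers. Our results identify the scalar formulas with the point $\theta=1$ of the continuum, and extend the exact solution to every integer $\theta$ and every rank one model. For $p=1$, Theorem 3.1 can be deduced from Mergny's work, to which we owe the idea of using prestarlike functions.

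When $\mu$ is normal, the lifts are Gaussian matrices whose limit is that of the Gaussian $\beta$-ensembles at high temperature. When $\mu$ is a Poisson distribution, we deduce that the squared distance from $c_{d,N}$ to the span of independent copies has a beta limit.

Two questions are not settled here. We give no matrix model for $\oplus_d$ outside the infinitely divisible setting. Also, Theorem 7.1 does not exclude, for noninteger $\theta$, a model valid for $p=1$ only.

Section 1 collects the tools and Section 2 defines the model. The measures $\rho_\theta$ are constructed in Section 3, and their moments are computed in Section 4. The convergence is proved for compactly supported Lévy measures in Section 5 and in general in Section 6. Section 7 deals with noninteger parameters.

## 1. Preliminary results.

1.1. *Infinitely divisible matrices built from rank one terms.* We write $\langle u,v\rangle=u^*v$ and $(\theta)_m=\theta(\theta+1)\cdots(\theta+m-1)$, and $S_p$ is the unit sphere of $\mathbb C^p$. A *Lévy pair* $(A,G)$ consists of a Hermitian $p\times p$ matrix $A$ and a finite positive measure $G$ on $S_p\times\mathbb R$, called the Lévy measure. Its exponent is
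$$\psi(B)=i\operatorname{Tr}AB+\int h(x,\langle v,Bv\rangle)\,\mathrm dG(v,x),\qquad h(x,t)=\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)\frac{1+x^2}{x^2},$$
with $h(0,t)=-t^2/2$. By the Lévy–Khintchine formula, there is a Hermitian random matrix $M$ with $\mathbb Ee^{i\operatorname{Tr}BM}=e^{\psi(B)}$ for all Hermitian $B$. For $p=1$ one gets all $*$-infinitely divisible distributions. For general $p$ one gets, among others, all matrices $A+\sum_j\xi_jv_jv_j^*$ with independent infinitely divisible $\xi_j$.

We will use the condition
$$\int\log(1+|x|)\,\mathrm dG(v,x)<\infty. \tag{L}$$
One has $|h(x,t)|\le|t|+t^2$ for $|x|\le1$, and $|h(x,t)|\le|t|+2\min(2,|tx|)$ for $|x|>1$. Hence, under (L), the integral
$$\psi_\theta(B)=\theta\int_0^1\psi(sB)(1-s)^{\theta-1}\frac{\mathrm ds}s \tag{2}$$
converges locally uniformly in $B$. It is therefore the exponent of a random matrix, denoted by $X_\theta$.

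1.2. *Truncation.* For $R>0$, let $G_R$ be the restriction of $G$ to $\{|x|\le R\}$, and put $A_R=A-\int_{|x|>R}x^{-1}vv^*\,\mathrm dG$. Objects attached to $(A_R,G_R)$ carry a superscript $R$. The difference
$$\psi(B)-\psi^R(B)=\int_{|x|>R}\big(e^{ix\langle v,Bv\rangle}-1\big)\frac{1+x^2}{x^2}\,\mathrm dG \tag{3}$$
is a compound Poisson exponent, with rate $\lambda_R=\int_{|x|>R}(1+x^{-2})\,\mathrm dG$. As $R\to\infty$, $\lambda_R\to0$. Under (L), dominated convergence shows that $X_\theta^R\to X_\theta$ in distribution.

1.3. *Dirichlet means and prestarlike functions.* Let $\nu$ be a probability measure on $\mathbb R$ with a logarithmic moment, and $P$ a Dirichlet process with parameter measure $\theta\nu$. The variable $Y=\int x\,\mathrm dP(x)$ is the *$\theta$-Dirichlet mean* of $\nu$. Its distribution is characterized by the Markov–Krein relation [Cifarelli and Regazzini (1990)]
$$\mathbb E(z-Y)^{-\theta}=\exp\Big(-\theta\int\log(z-x)\,\mathrm d\nu(x)\Big). \tag{4}$$
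By definition, $\nu\oplus_\theta\nu'$ is the measure whose Dirichlet mean is the sum of independent Dirichlet means of $\nu$ and $\nu'$.

If $\theta\nu=\sum a_j\delta_{x_j}$ has finite support, then $Y=\sum x_jD_j$, where $(D_j)$ is a Dirichlet vector with parameters $(a_j)$. For complex $q_j$ with $|q_j|<1$,
$$\mathbb E\Big(1-\sum q_jD_j\Big)^{-\theta}=\prod(1-q_j)^{-a_j}. \tag{5}$$

Let $\mathcal S_\theta$ be the class of starlike functions of order $1-\theta/2$. These are the holomorphic functions $\varphi$ on the unit disc $\mathbb D$ which vanish only at $0$ and satisfy $\varphi'(0)=1$ and $\Re(\zeta\varphi'/\varphi)>1-\theta/2$. Denote by $\odot$ the coefficientwise product of power series. The next result is in Chapter 2 of Ruscheweyh (1982); see in particular Theorem 2.4 there.

**Theorem 1.1** (Ruscheweyh). *Let $\theta>0$ and $\varphi\in\mathcal S_\theta$. Let $\chi$ be holomorphic on $\mathbb D$, with $\chi(0)=0$ and $\chi\odot\zeta(1-\zeta)^{-\theta}\in\mathcal S_\theta$. Then $\chi\odot\varphi\in\mathcal S_\theta$. Moreover, for every holomorphic $H$ on $\mathbb D$, the function $(\chi\odot(\varphi H))/(\chi\odot\varphi)$ takes its values in the closed convex hull of $H(\mathbb D)$.*

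1.4. *Partitions, cumulants and Eulerian graphs.* A *graph* is here a finite directed multigraph, loops allowed, in which each vertex $V$ has the same number $\deg V\ge1$ of incoming and outgoing edges. An edge $e$ goes from $e^-$ to $e^+$. A *transition system* of a graph $D$ is a permutation $\sigma$ of its edges such that $\sigma(e)^-=e^+$ for all $e$. Put
$$j_\theta(D)=\sum_\sigma\theta^{\#\sigma},$$
where the sum runs over the transition systems and $\#\sigma$ is the number of cycles of $\sigma$.

Suppose that $D$ is connected and has $b$ vertices. Let $L$ be its Laplacian (degree matrix minus adjacency matrix), with the row and the column of one vertex removed. We use two classical facts [Stanley (1999), Section 5.6]. First, $t(D):=\det L$ is the number of spanning trees oriented toward that vertex, and does not depend on the vertex. Second, the number of transition systems with a single cycle, that is, of Euler circuits, is
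$$\operatorname{ec}(D)=t(D)\prod_V(\deg V-1)!\ \ge1. \tag{6}$$
We define
$$\omega_\theta(D)=\frac{\theta^{\,b-1}j_\theta(D)}{t(D)\prod_V(\theta)_{\deg V}}. \tag{7}$$

Let $\operatorname{Part}(k)$ be the set of partitions of $[k]=\{1,\dots,k\}$, and let $\pi(r)$ be the block of $\pi$ containing $r$. For a permutation $\sigma$ of $[k]$, let $D(\pi,\sigma)$ be the graph whose vertices are the blocks of $\pi$ and whose $r$th edge goes from $\pi(r)$ to $\pi(\sigma(r))$. Its transition systems are exactly the permutations $\sigma'$ such that $D(\pi,\sigma')=D(\pi,\sigma)$, edge labels included. When $\sigma=(1\,2\cdots k)$ we write $D_\pi$.

Suppose now that $G$ has compact support. Expanding $h$ and diagonalizing $A$, one sees that the $m$th cumulant of $\operatorname{Tr}BM$ has the form $\int\langle v,Bv\rangle^m\,\mathrm d\eta_m(v)$, for signed measures $\eta_m$ on $S_p$ of total variation at most $C^m$. Put
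$$\kappa(D)=\int\prod_e\langle v_{e^-},v_{e^+}\rangle\prod_V\mathrm d\eta_{\deg V}(v_V).$$
For any random matrix with cumulants of this form, the moment-cumulant formula gives
$$\mathbb E\prod_{\gamma\text{ cycle of }\sigma}\operatorname{Tr}M^{|\gamma|}=\sum_{\pi\in\operatorname{Part}(k)}\kappa(D(\pi,\sigma)). \tag{8}$$

## 2. Lifts by random vectors, choice of the model.

A random unit vector $c$ of $\mathbb C^n$ is *isotropic* if $n\,\mathbb Ecc^*=I_n$.

**Definition 2.1.** The *lift* of $(A,G)$ by an isotropic vector $c$ is the Hermitian random matrix $M[c]$, acting on $\mathbb C^p\otimes\mathbb C^n$, such that
$$\mathbb Ee^{i\operatorname{Tr}BM[c]}=\exp\big(n\,\mathbb E\,\psi\big((I_p\otimes c)^*B(I_p\otimes c)\big)\big).$$

This matrix exists: its Lévy pair consists of $A\otimes I_n$ and of $n$ times the image of $G\otimes\operatorname{law}(c)$ under $(v,x,c)\mapsto(v\otimes c,x)$. The sum of independent lifts of two pairs is distributed as the lift of their sum. If $M$ is a compound Poisson sum of terms $x\,vv^*$ with rate $\lambda$, then $M[c]$ is a compound Poisson sum of terms $x\,vv^*\otimes cc^*$ with rate $n\lambda$. For $p=1$, such models were studied by Benaych-Georges and Cabanal-Duvillard (2012).

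Let $u$ and $w$ be independent and uniform on $S_d$ and $S_2$. The vector
$$c_{d,N}=u\otimes w^{\otimes(N-1)}\in\mathbb C^d\otimes\operatorname{Sym}^{N-1}(\mathbb C^2)\simeq\mathbb C^{dN}$$
is isotropic by Schur's lemma. For $p=N=1$, the lift has distribution $\mathbb P_d^\mu$.

The fourth moment explains this choice. The crossing partition of $[4]$ contributes to it with the weight $n\,\mathbb E|\langle c,c'\rangle|^4$, where $c'$ is an independent copy of $c$. The convolution $\oplus_\theta$ requires the weight $1/(1+\theta)$. The vector $u$ gives $2/(1+d)$, and $w^{\otimes(N-1)}$ gives $N/(2N-1)$, which supplies the missing factor $1/2$ in the limit.

## 3. The distributions $\rho_\theta$.

For a matrix $Z$ with $\Im Z=(Z-Z^*)/2i>0$, we put $(\det Z)^{-\theta}=\exp(-\theta\operatorname{Tr}\log Z)$, with the principal logarithm.

**Theorem 3.1.** *Let $(A,G)$ satisfy (L) and let $\theta>0$. There is a unique probability measure $\rho_\theta$ on $\mathbb R$, with a logarithmic moment, such that (1) holds. In particular, $\mathbb E\det(z-X_\theta)^{-\theta}$ has no zero in the upper half-plane.*

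We replace $z$ by a matrix and add one rank one term at a time. For a Hermitian random matrix $X$ and $\Im Z>0$, put
$$F_X(Z)=\mathbb E\det(Z-X)^{-\theta},\qquad \Gamma_X(Z)=\frac{\mathbb E\big[(Z-X)^{-1}\det(Z-X)^{-\theta}\big]}{F_X(Z)},$$
$$\mathcal D(Z)=\{\Gamma:\ \Im\Gamma+\Gamma^*(\Im Z)\Gamma\le0\}.$$
The set $\mathcal D(Z)$ is closed and convex, and it shrinks when $\Im Z$ grows. We call $X$ *admissible* if $F_X(Z)\neq0$ and $\Gamma_X(Z)\in\mathcal D(Z)$ whenever $\Im Z>0$.

Constant matrices are admissible, with equality in the definition of $\mathcal D(Z)$. A limit in distribution of admissible matrices is admissible too. Indeed, the two expectations converge locally uniformly in $Z$. The limit $F_X$ is not identically zero, because $(iy)^{p\theta}F_X(iyI)\to1$ as $y\to\infty$. So it has no zero, by Hurwitz's theorem.

**Lemma 3.2.** *Let $X$ be admissible and $v\in S_p$. Let $Y$ be the $\theta$-Dirichlet mean of a finitely supported measure, independent of $X$. Then $X-Yvv^*$ is admissible.*

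**Proof.** Fix $Z$, and take $\delta>0$ such that $Z_\delta=Z-i\delta vv^*$ still has positive imaginary part. On the half-plane $\Im t>-\delta$, put
$$f(t)=F_X(Z+tvv^*),\qquad \Gamma(t)=\Gamma_X(Z+tvv^*),\qquad g(t)=\langle v,\Gamma(t)v\rangle=-\frac{f'(t)}{\theta f(t)}.$$
Then $\Gamma(t)\in\mathcal D(Z_\delta)$. Since $\Im(Z+tvv^*)\ge(\Im t+\delta)vv^*$, admissibility gives $\Im g\le-(\Im t+\delta)|g|^2$. Thus $\Im g\le0$ and $|g|\le(\Im t+\delta)^{-1}$. By Nevanlinna's representation,
$$g(t)=\int\frac{\mathrm d\tau(y)}{t-y}$$
for a positive measure $\tau$ of mass at most $1$ on the line $\Im y=-\delta$.

Write $Y=\sum x_jD_j$. Choose a disc $\{|t-t_0|<r\}$ which lies in the half-plane and contains all the $x_j$. For $t$ inside this disc and $y$ outside it, $\Re\frac{t-t_0}{t-y}<\frac12$. Hence $\Re((t-t_0)g(t))<\frac12$, which means that
$$\varphi(\zeta)=\zeta f(t_0+r\zeta)/f(t_0)$$
belongs to $\mathcal S_\theta$.

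Choose $s\in(0,1)$ such that all the $q_j=(x_j-t_0)/(rs)$ lie in $\mathbb D$, and put $\chi(\zeta)=\zeta\,\mathbb E(1-\zeta\sum q_jD_j)^{-1}$. By (5),
$$\chi\odot\zeta(1-\zeta)^{-\theta}=\zeta\prod(1-q_j\zeta)^{-a_j}.$$
This function belongs to $\mathcal S_\theta$, because $\sum a_j=\theta$ and $\Re\frac q{1-q}>-\frac12$ on $\mathbb D$.

For any $K$ holomorphic on the disc, the value of $\chi\odot(\zeta K(t_0+r\zeta))$ at $\zeta=s$ is $s\,\mathbb EK(Y)$. So Theorem 1.1 gives first
$$F_{X-Yvv^*}(Z)=\mathbb Ef(Y)\ne0.$$
Now apply it to $H(\zeta)=\ell(\Gamma(t_0+r\zeta))$, for every linear form $\ell$. As $\mathcal D(Z_\delta)$ is closed and convex, we get
$$\Gamma_{X-Yvv^*}(Z)=\frac{\mathbb E[f(Y)\Gamma(Y)]}{\mathbb Ef(Y)}\in\mathcal D(Z_\delta).$$
It remains to let $\delta\to0$. $\square$

**Proof of Theorem 3.1.** Suppose first that $G$ has finite support in $\{x\neq0\}$, so that $\psi(B)=i\operatorname{Tr}A'B+\sum_j\lambda_j(e^{ix_j\langle v_j,Bv_j\rangle}-1)$. Then $X_\theta$ is distributed as $A'+\sum x_j\xi_jv_jv_j^*$, where the $\xi_j$ are independent and $\xi_j$ has exponent
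$$\lambda_j\theta\int_0^1(e^{its}-1)(1-s)^{\theta-1}\frac{\mathrm ds}s.$$
This exponent is the limit of $m(\mathbb Ee^{it\beta}-1)$ as $m\to\infty$, where $\beta$ has the beta distribution with parameters $\lambda_j\theta/m$ and $\theta-\lambda_j\theta/m$. So $\xi_j$ is the limit of sums of $m$ independent copies of $\beta$. Real multiples of $\beta$ are $\theta$-Dirichlet means, so $X_\theta$ is admissible by Lemma 3.2.

A compactly supported $G$ is a weak limit of measures of this kind with supports in a fixed compact set, and the exponents (2) converge along such a sequence. Together with Section 1.2, this shows that $X_\theta$ is admissible under (L).

Put $\Phi(z)=F_{X_\theta}(zI)$ and $g(z)=-\Phi'(z)/(p\theta\Phi(z))=\frac1p\operatorname{Tr}\Gamma_{X_\theta}(zI)$. Then $\Im g\le0$, and $iy\,g(iy)\to1$ by dominated convergence. Hence $g(z)=\int(z-x)^{-1}\mathrm d\rho_\theta(x)$ for a unique probability measure $\rho_\theta$. Integrating
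$$\frac{\mathrm d}{\mathrm dy}\log|y^{p\theta}\Phi(iy)|=p\theta\int\Big(\frac1y-\frac y{x^2+y^2}\Big)\mathrm d\rho_\theta(x)$$
over $[1,\infty)$ gives $\frac{p\theta}2\int\log(1+x^2)\,\mathrm d\rho_\theta=-\log|\Phi(i)|<\infty$. The two sides of (1) now have the same logarithmic derivative, and both are equivalent to $(iy)^{-p\theta}$ at $z=iy$, $y\to\infty$. So they are equal. $\square$

For $p=1$, when the pair is that of a distribution $\mu$, we write $\Psi_\theta(\mu)$ for $\rho_\theta$. By (1) and (4), $X_\theta$ is then the Dirichlet mean of $\Psi_\theta(\mu)$. Since (2) is linear in $\psi$,
$$\Psi_\theta(\mu*\nu)=\Psi_\theta(\mu)\oplus_\theta\Psi_\theta(\nu). \tag{9}$$

## 4. The moments of $\rho_\theta$ when the Lévy measure has compact support.

**Proposition 4.1.** *If $G$ has compact support, then $\rho_\theta$ is determined by its moments, which are*
$$m_k(\rho_\theta)=\frac1p\sum_{\pi\in\operatorname{Part}(k)}\omega_\theta(D_\pi)\,\kappa(D_\pi).$$

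**Proof.** By (2), the cumulants of $X_\theta$ have the form described in Section 1.4, with $\eta_m$ multiplied by
$$\theta\int_0^1s^{m-1}(1-s)^{\theta-1}\,\mathrm ds=\frac{\theta\,(m-1)!}{(\theta)_m}.$$
All moments of $X_\theta$ are finite, so $\phi(s)=\mathbb E\det(1-sX_\theta)^{-\theta}$ is smooth on the imaginary axis. Expand $\det(1-sX)^{-\theta}=\exp(\theta\sum_ms^m\operatorname{Tr}X^m/m)$ and use (8). The Taylor series of $\phi$ at $0$ is
$$\sum_{k\ge0}\frac{s^k}{k!}\sum_{\pi,\sigma}\theta^{\#\sigma}\,\kappa(D(\pi,\sigma))\prod_{V\in\pi}\frac{\theta\,(|V|-1)!}{(\theta)_{|V|}}.$$
Each term factorizes over the connected components of $D(\pi,\sigma)$. By the exponential formula, the series of $\log\phi$ is the same sum, restricted to $k\ge1$ and to connected graphs.

Fix $\pi$, and group the permutations which give the same connected graph $D$. In such a group the factors $\theta^{\#\sigma}$ add up to $j_\theta(D)$, and exactly $\operatorname{ec}(D)$ permutations are $k$-cycles. We may therefore sum over $k$-cycles only, provided we replace $\theta^{\#\sigma}$ by $j_\theta(D)/\operatorname{ec}(D)$. After summation over $\pi$, the $(k-1)!$ cycles contribute equally. By (6) and (7), the series of $\log\phi$ is
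$$\theta\sum_{k\ge1}\frac{s^k}k\sum_{\pi\in\operatorname{Part}(k)}\omega_\theta(D_\pi)\kappa(D_\pi).$$

By (1), with $z=iy$ and $s=1/z$,
$$\int\frac{z}{z-x}\,\mathrm d\rho_\theta(x)=1+\frac{s\,\phi'(s)}{p\theta\,\phi(s)}.$$
So the Cauchy transform of $\rho_\theta$ has a complete asymptotic expansion with real coefficients. By the Hamburger–Nevanlinna theorem [Akhiezer (1965), Theorem 3.2.1], these coefficients are the moments of $\rho_\theta$. This proves the formula.

Finally, $j_\theta(D_\pi)\le\max(1,\theta)^k\prod|V|!$ and $(\theta)_m\ge\theta(m-1)!$, so $\omega_\theta(D_\pi)\le C^k$. Thus $|m_k(\rho_\theta)|\le(C'k)^k$, and Carleman's condition holds. $\square$

**Remark 4.2** (The two ends of the continuum). As $\theta\to0$, $\psi_\theta\to\psi$. So $\frac1p\operatorname{Tr}\Gamma_{X_\theta}(zI)$ tends to $\frac1p\mathbb E\operatorname{Tr}(z-M)^{-1}$, and $\rho_\theta$ tends to the mean spectral distribution of $M$.

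For the other end, note that the cycles of a transition system of $D_\pi$ are linearly independent in the cycle space, which has dimension $k-|\pi|+1$. This number of cycles is attained exactly when $D_\pi$ is a cactus, that is, when $\pi$ is noncrossing. It is then attained once, and $t(D_\pi)=1$. So as $\theta\to\infty$, $\omega_\theta(D_\pi)$ tends to $1$ for noncrossing $\pi$ and to $0$ otherwise. For $p=1$, $\kappa(D_\pi)$ is the product over the blocks of the classical cumulants of $\mu$, which are the free cumulants of $\Psi(\mu)$. Thus $\Psi_\theta(\mu)\to\Psi(\mu)$ when $G$ has compact support.

## 5. Convergence of the spectral distribution to $\rho_d$ when the Lévy measure has compact support.

5.1. *Statement of the result, weights of a vector.* We denote by $\mu_M$ the spectral distribution of a Hermitian matrix $M$, and by $\operatorname{dist}$ the Lévy distance.

**Proposition 5.1.** *Let $G$ have compact support, let $d\ge1$ be an integer and put $M_N=M[c_{d,N}]$. For every $\varepsilon>0$,*
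$$\mathrm P\big(\operatorname{dist}(\mu_{M_N},\rho_d)>\varepsilon\big)=O(N^{-2}).$$

For an isotropic vector $c$ of $\mathbb C^n$ and a connected graph $D$ with $b$ vertices, put
$$W_c(D)=n^{b-1}\,\mathbb E\prod_e\langle c_{e^-},c_{e^+}\rangle,$$
where the $c_V$ are independent copies of $c$. The cumulants of $M[c]$ have the form of Section 1.4, with $v$ replaced by $v\otimes c$ and $\eta_m$ by $n\,\eta_m\otimes\operatorname{law}(c)$. So the lift replaces $\kappa(D)$ by $n\,W_c(D)\kappa(D)$, and (8) gives
$$\mathbb E\,m_k(\mu_{M[c]})=\frac1p\sum_{\pi\in\operatorname{Part}(k)}W_c(D_\pi)\,\kappa(D_\pi). \tag{10}$$

5.2. *Computation of the weights and proof of Proposition 5.1.*

**Lemma 5.2.** *For every connected graph $D$, $W_{c_{d,N}}(D)\to\omega_d(D)$ as $N\to\infty$.*

**Proof.** The weight of a tensor product of independent vectors is the product of their weights, so we treat the two factors separately.

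Write $D=D(\pi,\sigma)$. The matrix $\mathbb E(uu^*)^{\otimes m}$ is $1/(d)_m$ times the sum of the $m!$ permutation operators. Hence
$$\mathbb E\prod_e\langle u_{e^-},u_{e^+}\rangle=\frac{\sum_\tau d^{\#(\tau\sigma)}}{\prod_V(d)_{\deg V}},$$
where $\tau$ runs over the permutations preserving each block of $\pi$. The products $\tau\sigma$ are exactly the transition systems of $D$. Therefore $W_u(D)=t(D)\,\omega_d(D)$ [compare Moore and Russell (2010)].

It remains to prove that
$$N^{b-1}\,\mathbb E\prod_e\langle w_{e^-},w_{e^+}\rangle^{N-1}\longrightarrow\frac1{t(D)}. \tag{11}$$
The product depends only on the lines $\mathbb Cw_V$, and it is unitarily invariant. So we may take
$$w_V=\frac{(1,\ \zeta_V/\sqrt N)}{\sqrt{1+|\zeta_V|^2/N}},$$
with $\zeta_V=0$ at one chosen vertex. At the other vertices, $N$ times the distribution of $\zeta_V$ is $(1+|\zeta|^2/N)^{-2}\,\mathrm d\zeta$, where $\mathrm d\zeta$ is the Lebesgue measure normalized to give mass $1$ to the unit disc.

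The left side of (11) is thus an integral over $\mathbb C^{b-1}$. Its integrand tends pointwise to
$$\exp\Big(\sum_e\bar\zeta_{e^-}\zeta_{e^+}-\sum_V\deg V\,|\zeta_V|^2\Big)=e^{-\langle\zeta,L\zeta\rangle}.$$
To dominate it, take absolute values and keep only the edges of an undirected spanning tree $\mathcal T$. The resulting functions tend pointwise to $\exp(-\frac12\sum_{e\in\mathcal T}|\zeta_{e^-}-\zeta_{e^+}|^2)$, whose integral is $2^{b-1}$. As $|\langle w,w'\rangle|^2$ is uniform on $[0,1]$, their own integrals equal $(2N/(N+1))^{b-1}$, which tends to $2^{b-1}$. So the generalized dominated convergence theorem applies.

The real part of $\langle\zeta,L\zeta\rangle$ is $\frac12\sum_e|\zeta_{e^-}-\zeta_{e^+}|^2$, which is positive definite. The limit is therefore the Gaussian integral $1/\det L=1/t(D)$. $\square$

**Proof of Proposition 5.1.** By (10), Lemma 5.2 and Proposition 4.1, $\mathbb E\,m_k(\mu_{M_N})\to m_k(\rho_d)$.

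Apply (8) to $M_N$ and to a permutation $\sigma$ with $r$ cycles of length $k$. The terms factorize over connected components. Hence the $r$th cumulant of $\operatorname{Tr}M_N^k$ is the sum of $dN\,W_{c_{d,N}}(D)\kappa(D)$ over the partitions $\pi$ for which $D=D(\pi,\sigma)$ is connected. By Lemma 5.2, it is $O(N)$. Taking $r=2$ and $r=4$, we see that the fourth central moment of $m_k(\mu_{M_N})$ is $O(N^{-2})$.

Since $\rho_d$ is determined by its moments, a probability measure is within distance $\varepsilon$ of $\rho_d$ as soon as finitely many of its moments are close enough to those of $\rho_d$. Markov's inequality ends the proof. $\square$

## 6. Convergence of the spectral distribution without condition on the Lévy measure.

6.1. *Statement and proof of the theorem.*

**Theorem 6.1.** *Let $(A,G)$ be any Lévy pair and $d\ge1$ an integer. Let the matrices $M_N$ be defined on one probability space, $M_N$ being distributed as $M[c_{d,N}]$. Then, almost surely, $\mu_{M_N}$ converges weakly to the probability measure $\lim_{R\to\infty}\rho_d^R$. If (L) holds, this limit is the measure $\rho_d$ given by (1).*

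**Proof.** Let $R<R'\le\infty$, where $R'=\infty$ means no truncation. By (3), the lifts $M_N^R$ and $M_N^{R'}$ can be coupled so that their difference is a sum of $K_N$ rank one matrices, where $K_N$ is a Poisson variable of mean at most $dN\lambda_R$. By interlacing of eigenvalues,
$$\operatorname{dist}\big(\mu_{M_N^R},\mu_{M_N^{R'}}\big)\le\frac{K_N}{pdN}. \tag{12}$$

For finite $R'$, Proposition 5.1 then gives $\operatorname{dist}(\rho_d^R,\rho_d^{R'})\le\lambda_R$. The Lévy distance is complete, so $\rho_d^R$ has a limit $\rho$, and
$$\operatorname{dist}(\rho_d^R,\rho)\le\lambda_R. \tag{13}$$

Given $\varepsilon>0$, choose $R$ with $\lambda_R<\varepsilon$, and use (12) with $R'=\infty$. We get
$$\mathrm P\big(\operatorname{dist}(\mu_{M_N},\rho)>3\varepsilon\big)\le\mathrm P(K_N>\varepsilon dN)+\mathrm P\big(\operatorname{dist}(\mu_{M_N^R},\rho_d^R)>\varepsilon\big).$$
Both terms are summable in $N$, and the Borel–Cantelli lemma gives the almost sure convergence.

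Under (L), $X_d^R\to X_d$ in distribution. The Cauchy transforms $\frac1p\operatorname{Tr}\Gamma_{X_d^R}(zI)$ then tend to that of $\rho_d$, so $\rho=\rho_d$. $\square$

**Corollary 6.2.** *Let $\mu,\nu$ be $*$-infinitely divisible distributions satisfying (L), and let $M_N,M_N'$ be independent lifts of them by $c_{d,N}$. Almost surely, the spectral distributions of $M_N$, $M_N'$ and $M_N+M_N'$ tend respectively to*
$$\Psi_d(\mu),\qquad\Psi_d(\nu),\qquad\Psi_d(\mu)\oplus_d\Psi_d(\nu).$$
*Moreover, $\Psi_d(\mu)\to\Psi(\mu)$ as $d\to\infty$.*

**Proof.** The first assertion follows from Theorem 6.1 and (9). The second follows from Remark 4.2, the continuity of $\Psi$, and the bound (13), which is uniform in $d$. $\square$

6.2. *Applications to Gaussian matrices and to sums of projections.* For $p=1$, the left side of (1) is a constant multiple of
$$\int_0^\infty t^{\theta-1}\exp\big(izt+\psi_\theta(-t)\big)\,\mathrm dt.$$
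So the limit is explicit in terms of the Lévy exponent. At $\theta=1$ this is the formula of Brézin, Gross and Itzykson.

If $\mu=N(0,1)$, the lifts are Gaussian Hermitian matrices, and $X_\theta$ has distribution $N(0,1/(1+\theta))$. Then $\Psi_\theta(\mu)$ is the Askey–Wimp–Kerov distribution of variance $1$, which is also the limit of the Gaussian $\beta$-ensembles at high temperature [Allez, Bouchaud and Guionnet (2012)]. It is Wegner's density for $\theta=1$.

The Poisson case has the following geometric consequence, proved in the Appendix.

**Proposition 6.3.** *Let $0<\lambda<1$. Let $E_N$ be the span of a Poisson number, of mean $\lambda dN$, of independent copies of $c_{d,N}$. As $N\to\infty$, the squared distance from one more independent copy to $E_N$ converges in distribution to the beta distribution with parameters $d(1-\lambda)$ and $d\lambda$.*

## 7. Study of the noninteger values of $\theta$.

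**Theorem 7.1.** *For $\theta>0$, the following are equivalent.*

(i) *There is a sequence $(c_N)$ of isotropic vectors such that, for every $p$ and every Lévy pair with compactly supported Lévy measure, the mean spectral distribution of $M[c_N]$ tends weakly to $\rho_\theta$.*

(ii) *$\theta$ is an integer.*

**Proof.** Theorem 6.1 shows that (ii) implies (i). Assume (i).

*Convergence of the weights.* Take $p=b$, linearly independent vectors $y_1,\dots,y_b$, and
$$\psi(B)=\sum_{l=1}^b\lambda_l\big(e^{i\langle y_l,By_l\rangle}-1\big),\qquad\lambda_l>0.$$
The lift by an isotropic vector of $\mathbb C^n$ is a sum of a Poisson number, of mean $n\sum\lambda_l$, of i.i.d. matrices $J\ge0$. By isotropy, $\mathbb Ee^J\le(1+C/n)I$. Repeated use of the Golden–Thompson inequality gives $\frac1{pn}\mathbb E\operatorname{Tr}e^{M[c]}\le e^{C\sum\lambda_l}$. So the convergence in (i) holds for all moments. By (10) and Proposition 4.1,
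$$\sum_{\pi\in\operatorname{Part}(k)}\big(W_{c_N}(D_\pi)-\omega_\theta(D_\pi)\big)\kappa(D_\pi)\longrightarrow0.$$

Put $H_{lm}=\langle y_l,y_m\rangle$. Then $\kappa(D_\pi)=\sum_{f}\prod_V\lambda_{f(V)}\prod_eH_{f(e^-)f(e^+)}$, where $f$ runs over the maps from $\pi$ to $[b]$. The expression above is thus a polynomial of bounded degree in $(\lambda,H)$. It tends to $0$ on the open set where all $\lambda_l>0$ and $H$ is positive definite, so its coefficients tend to $0$.

Let $D$ be a connected graph on $[b]$ with $k$ edges, of which $n_{lm}$ go from $l$ to $m$. The coefficient of $\lambda_1\cdots\lambda_b\prod H_{lm}^{n_{lm}}$ is $W_{c_N}(D)-\omega_\theta(D)$, multiplied by the number of closed walks on $[b]$ with transition counts $n_{lm}$. This number is positive by (6). Hence
$$W_{c_N}(D)\to\omega_\theta(D)\quad\text{for every connected graph }D. \tag{14}$$

*A family of nonnegative quantities.* Let $c^0,\dots,c^k$ be independent copies of an isotropic vector $c$ of $\mathbb C^n$, and put
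$$a_k(c)=n^k\,\mathbb E\Big[\det\big(\langle c^l,c^m\rangle\big)_{0\le l,m\le k}\ \prod_{l=1}^k|\langle c^0,c^l\rangle|^2\Big]\ \ge0.$$
Expanding the determinant gives $a_k(c)=\sum_\tau\operatorname{sgn}(\tau)W_c(D^\tau)$, where $\tau$ runs over the permutations of $\{0,\dots,k\}$. The connected graph $D^\tau$ has the edges $l\to\tau(l)$ for all $l$, and the edges $0\to l$ and $l\to0$ for $l\ge1$. So by (14),
$$\alpha_k(\theta):=\sum_\tau\operatorname{sgn}(\tau)\,\omega_\theta(D^\tau)\ge0\qquad\text{for all }k.$$

*Computation of $\alpha_k$.* This is a rational function of $\theta$, so it suffices to compute it at the integers $d$. There $\alpha_k(d)=\lim_Na_k(c_{d,N})$, by Lemma 5.2.

Let $Q$ be the projection onto the orthogonal complement of $c^0$, and put $T=n\,\mathbb E\big[|\langle c^0,c^1\rangle|^2c^1c^{1*}\mid c^0\big]$. The determinant in $a_k$ is the Gram determinant of $Qc^1,\dots,Qc^k$. By the Cauchy–Binet formula,
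$$\sum_k a_k(c)\frac{t^k}{k!}=\mathbb E\det(1+tQTQ).$$

For $c=c_{d,N}$ we may take $c^0=u^0\otimes(1,0)^{\otimes(N-1)}$, by invariance. Then $T=T_1\otimes T_2$, with $T_1=(I+u^0u^{0*})/(d+1)$. The matrix $T_2$ is diagonal in the basis of monomials, with entries
$$N\binom{N-1}j\int_0^1y^{2N-2-j}(1-y)^j\,\mathrm dy=\prod_{l=0}^j\frac{N-l}{2N-1-l},\qquad0\le j<N.$$
These entries are at most $2^{-j}$ and tend to $2^{-j-1}$. In the limit, $T$ thus has the eigenvalue $1/(d+1)$ on $c^0$, and the eigenvalues $2^{-j}/(d+1)$, $j\ge1$, each with multiplicity $d$, on its complement. We obtain
$$\sum_{k\ge0}\alpha_k(\theta)\frac{t^k}{k!}=\prod_{j\ge1}\Big(1+\frac{2^{-j}t}{\theta+1}\Big)^{\theta} \tag{15}$$
for integer $\theta$. The Taylor coefficients of both sides are rational in $\theta$, so (15) holds for all $\theta>0$.

*Conclusion.* Suppose that $\theta$ is not an integer. The right side of (15) has a branch point at $-2(\theta+1)$, so the series has radius of convergence $2(\theta+1)$. Its coefficients are nonnegative, so by Pringsheim's theorem $+2(\theta+1)$ is a singular point. But the product is analytic along the positive axis, a contradiction. $\square$

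## APPENDIX

We prove Proposition 6.3. Put $n=dN$. Let $M_N$ be the sum of the projections on the vectors spanning $E_N$. It is the lift of the Poisson distribution with parameter $\lambda$. Write $\rho=\rho_d$ and $X=X_d$; both are carried by $[0,\infty)$. By continuity in (1), for $a>0$,
$$\phi(a):=\mathbb E(a+X)^{-d}=\exp\Big(-d\int\log(a+y)\,\mathrm d\rho(y)\Big).$$
Let $c$ be the additional copy, and put $g_N=\langle c,(a+M_N)^{-1}c\rangle$. Let $P$ be a Dirichlet process with parameter measure $d\rho$, and put $\xi_a=\int(a+y)^{-1}\mathrm dP(y)$. By (4), $\mathbb E(1+t\xi_a)^{-d}=\phi(a+t)/\phi(a)$ for $t\ge0$.

We first show that $g_N\to\xi_a$ in distribution. Fix $x>0$. Add to $M_N$ a Poisson number, of mean $\varepsilon n$, of independent terms $x\,c'c'^*$, and call the result $M_{N,\varepsilon}$. Put
$$L_N(\varepsilon)=\frac1n\,\mathbb E\log\det(a+M_{N,\varepsilon}).$$
Differentiating in $\varepsilon$ gives $n$ times the mean effect of one more term, so $L_N'(0)=\mathbb E\log(1+xg_N)$. One more term changes $\langle c,(a+M_{N,\varepsilon})^{-1}c\rangle$ by at most $x|\langle c,(a+M_{N,\varepsilon})^{-1}c'\rangle|^2$, whose mean is at most $x/(na^2)$. Hence $|L_N''|\le x^2/a^2$.

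By Theorem 6.1 and the boundedness of the second moments, $L_N$ converges pointwise to a function $L$ which is given by (1). The bound on $L_N''$ gives $L_N'(0)\to L'(0)$. By (2),
$$L'(0)=\int_0^1\Big(1-\frac{\phi(a+xs)}{\phi(a)}\Big)(1-s)^{d-1}\frac{\mathrm ds}s=\mathbb E\log(1+x\xi_a).$$
The last equality uses $\int_0^1(1-(1+ys)^{-d})(1-s)^{d-1}\,\mathrm ds/s=\log(1+y)$, which is checked by differentiating in $y$. The variables $g_N$ and $\xi_a$ lie in $[0,1/a]$, and $x>0$ is arbitrary. So $g_N\to\xi_a$ in distribution.

Next, $\mathbb Ee^{-tX}=\exp\big(-\lambda d\int_0^1(1-e^{-ts})(1-s)^{d-1}\mathrm ds/s\big)$ lies between two constant multiples of $(1+t)^{-\lambda d}$. Since $\phi(a)$ is proportional to $\int_0^\infty t^{d-1}e^{-at}\,\mathbb Ee^{-tX}\,\mathrm dt$, it is of order $a^{-d(1-\lambda)}$ as $a\to0$. Thus $\rho(\{0\})=1-\lambda$. It follows that, as $a\to0$, $a\xi_a$ decreases to $P(\{0\})$, which has the announced beta distribution and mean $1-\lambda$.

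Finally, let $\delta_N$ be the squared distance from $c$ to $E_N$. Then $\delta_N\le ag_N$, and $\mathbb E\delta_N=\frac1n\mathbb E\dim\ker M_N\ge1-\lambda$. Therefore
$$\limsup_N\mathbb E|ag_N-\delta_N|\le\mathbb E(a\xi_a)-(1-\lambda),$$
and the right side tends to $0$ with $a$. $\square$
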